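\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{fact}[te]{Fact}
\theoremstyle{remark}
\newtheorem{rk}[te]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\AEq}{\mathrm{AE}}
\newcommand{\Inv}{\mathrm{Inv}}

\title[Homogeneity in Coxeter groups]{Homogeneity in affine, even and one-ended hyperbolic Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Andr\'e and Paolini states that affine Coxeter groups, hyperbolic even Coxeter groups and hyperbolic one-ended Coxeter groups are $\AEq$-homogeneous. We give a short proof, with no JSJ decomposition, shortening argument or computer calculation. The affine statement needs a correction: we show that an affine Coxeter group is homogeneous if and only if it has no component of type $\tilde{E}_8$. The even statement holds without hyperbolicity; in particular, all right-angled Coxeter groups of finite rank are homogeneous.
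\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group is \emph{homogeneous} if two finite tuples that satisfy the same first-order formulas always lie in the same orbit of the automorphism group. Free groups of finite rank have this property, by work of Perin and Sklinos \cite{PS12} and of Ould Houcine \cite{OH11}. For Coxeter groups, M\"uhlherr, Paolini and Shelah \cite{MPS22} obtained partial results in the right-angled and $2$-spherical cases and left the homogeneity of right-angled groups open. Paolini and Sklinos \cite{PS24} then treated universal Coxeter groups and one-ended hyperbolic right-angled Coxeter groups.

\smallskip

All Coxeter systems $(W,S)$ in this paper have finite rank, and $m_{st}$ is the order of $st$ for $s,t\in S$. The system is \emph{even} if no $m_{st}$ with $s\neq t$ is an odd integer. The group $W$ is \emph{affine} if it is a direct product of irreducible affine Weyl groups. Of \emph{one-ended} groups we use only that they have no non-trivial splitting over a finite subgroup.

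\begin{de}
Two tuples have the same \emph{$\AEq$-type} if they satisfy the same formulas $\forall y\,\exists z\ \theta(x,y,z)$, where $x,y,z$ are tuples of variables and $\theta$ has no quantifiers. A group is \emph{$\AEq$-homogeneous} if any two finite tuples with the same $\AEq$-type are related by an automorphism. Such a group is homogeneous.
\end{de}

The main result of Andr\'e and Paolini on Coxeter groups \cite[Theorem 1.2]{AP25} asserts $\AEq$-homogeneity for three classes: affine, hyperbolic even, and hyperbolic one-ended. We prove the following.

\begin{te}\label{main}
A Coxeter group is $\AEq$-homogeneous in each of the following cases:
\begin{enumerate}[(1)]
\item it is affine and has no component of type $\tilde{E}_8$;
\item it is even;
\item it is hyperbolic and one-ended.
\end{enumerate}
\end{te}

Part (2) is stronger than the statement in \cite{AP25}, and to our knowledge it is new for general even, or even right-angled, groups. Part (1) is weaker than the statement in \cite{AP25}. This cannot be avoided, because that statement is false in every case we have excluded.

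\begin{te}\label{E8}
An affine Coxeter group with a component of type $\tilde{E}_8$ is not homogeneous.
\end{te}

The counterexample is an explicit pair of tuples of eight reflections, and Remark \ref{error} locates the faulty step in \cite{AP25}. Since the group $\tilde{E}_8$ is profinitely rigid \cite{PS24}, Theorem \ref{E8} also answers Questions 1.11 and 1.13 of \cite{AP25} in the negative: a crystallographic group can be split, irreducible and profinitely rigid without being homogeneous.

\smallskip

In \cite{AP25}, the affine groups are handled diagram by diagram, partly by computer. The hyperbolic groups are handled with relative JSJ decompositions, the shortening argument, the relative co-Hopf property, preretractions, and results from \cite{AP24}. That method also reaches torsion-generated hyperbolic groups which are not Coxeter groups \cite[Theorem 1.14]{AP25}; we do not treat that generalization.

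\smallskip

Our proof starts as theirs does. Equality of $\AEq$-types gives an endomorphism $\varphi$ that sends one tuple to the other and satisfies finitely many prescribed conditions. Each case then rests on one observation.
\begin{enumerate}[(1)]
\item In the affine case, $\varphi$ is, up to automorphisms, a dilation of each factor by an integer prime to $6$. Such an integer is congruent to $\pm1$ modulo each coefficient of the highest root, unless that coefficient is $5$.
\item In the even case, $\varphi(W)$ is a reflection subgroup with the same diagram as $W$. Passing to a reflection subgroup shortens every element that does not lie in a common standard parabolic subgroup, so it is enough to consider tuples of minimal length.
\item In the one-ended hyperbolic case, there are finitely many possible $\varphi$ up to conjugation, since otherwise $W$ would split over a finite standard parabolic subgroup.
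\end{enumerate}

Several ideas come from earlier work. Section \ref{prelim} is a variant of \cite[Definition 2.8 and Lemma 2.10]{AP25}, and the formula defining the translation subgroup is taken from \cite{PS24}. The first two steps of Proposition \ref{copy} follow \cite[\S 3.1]{MPS22}, and the length argument after it is in the spirit of Takahasi's chain condition for free groups \cite{Tak51}. Proposition \ref{finite} is a direct form of the Bestvina--Paulin compactness argument \cite{Bes88,Pau91}, combined with the way Mihalik and Tschantz \cite{MT09} obtain visual splittings from actions on trees. Its use in Theorem \ref{oneended} is modelled on the strong co-Hopf property of \cite{OH11}. No result of \cite{AP24} or \cite{AP25} is used in the proofs.

\subsection{Notation}

For $J\subset S$ we write $W_J=\langle J\rangle$, and we call $J$ \emph{spherical} if $W_J$ is finite. A \emph{reflection} is a conjugate of an element of $S$. The word length with respect to $S$ is denoted by $\ell$.

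\section{Preliminaries}\label{prelim}

We use the following textbook facts (see \cite{Bou02,Dav08,Hum90}).

\begin{fact}\label{basic}
Let $(W,S)$ be a Coxeter system.
\begin{enumerate}[(1)]
\item The group $W$ is linear over $\mathbb{R}$, hence Hopfian and virtually torsion-free.
\item For $J\subset S$, the pair $(W_J,J)$ is a Coxeter system whose reflections are the reflections of $W$ that lie in $W_J$.
\item Every finite subgroup is conjugate into $W_J$ for some spherical $J$. If the subgroup is generated by two distinct reflections, one can take $|J|=2$.
\item Two elements of $S$ are conjugate if and only if they are joined by a chain in which consecutive terms $s,t$ have $m_{st}$ odd. The conjugacy classes of reflections map bijectively to a basis of the $\Z/2\Z$-vector space $W^{\ab}$.
\end{enumerate}
\end{fact}

Call a condition on an endomorphism $\varphi$ of $W$ \emph{universal} if it has the form $W\models\chi(\varphi(a))$, where $a$ is a fixed finite tuple and $\chi$ is a universal formula. A finite conjunction of universal conditions is universal. For example, it is a universal condition that $\varphi$ be injective on a given finite set, or that the images of two given finite tuples, or of two given finite subsets, be non-conjugate.

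\begin{lemma}\label{transfer}
Let $u,v$ be tuples in $W$ with the same $\AEq$-type. Any universal condition satisfied by the identity is satisfied by some endomorphism $\varphi$ with $\varphi(u)=v$.
\end{lemma}

\begin{proof}
Let $R$ be the finite set of Coxeter relators, and write $u=u(S)$ and $a=a(S)$ as tuples of words in $S$. The formula
\[\exists x\ \bigl(R(x)=1\ \wedge\ z=u(x)\ \wedge\ \chi(a(x))\bigr)\]
holds for $z=u$, with witness $x=S$. Its negation is equivalent to an $\AEq$-formula, so it also holds for $z=v$. A witness $x$ for $v$ defines $\varphi$ by $S\mapsto x$.
\end{proof}

Following \cite{AP25}, we call $\varphi$ \emph{class-permuting} if it sends non-conjugate finite subgroups to non-conjugate subgroups. By Fact \ref{basic}(3) there are finitely many conjugacy classes of finite subgroups, so this condition is universal. It is also preserved by composition.

\begin{lemma}\label{permuting}
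Let $\varphi$ be a class-permuting endomorphism of $W$. Some power $\varphi^q$ with $q\geq1$ sends each finite subgroup to a conjugate of itself. In particular, $\varphi(W)$ contains a conjugate of each finite subgroup. Moreover, $\varphi$ sends maximal finite subgroups to maximal finite subgroups.
\end{lemma}

\begin{proof}
The map $\varphi$ permutes the finite set of conjugacy classes of finite subgroups; let $q$ be the order of this permutation. The permutation preserves the partial order given by inclusion up to conjugacy. So does its inverse, which is one of its powers. Hence it preserves maximal elements.
\end{proof}

\section{Homogeneity in affine Coxeter groups}

\subsection{Preliminary results}

We refer to \cite[Chapter VI]{Bou02} for the following description. An affine Coxeter group $W=W_1\times\cdots\times W_k$ acts on a Euclidean space $V=\bigoplus V_i$, spanned by a reduced root system $\Phi=\bigsqcup\Phi_i$ with irreducible components $\Phi_i$. We have $W=Q\rtimes W_0$, where $W_0$ is the Weyl group and $Q=\bigoplus Q_i$ is the lattice spanned by the coroots. The pair $(t,w)$ acts by $y\mapsto wy+t$, and the reflection associated with a root $\alpha$ is $r_\alpha(y)=y-\langle\alpha,y\rangle\alpha^\vee$. Let
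\[P=\bigoplus P_i=\{\lambda\in V\mid \langle\alpha,\lambda\rangle\in\Z\text{ for all }\alpha\in\Phi\}.\]
Each coroot belongs to a basis of $Q$, so it is primitive in $Q$. It follows that $\lambda\in P$ if and only if $\lambda-w\lambda\in Q$ for all $w\in W_0$, that is, if and only if translation by $\lambda$ normalizes $W$.

The $|W_0|$-th powers in $W$ lie in $Q$ and span $V$. Hence $Q$ is its own centralizer, and
\begin{equation}\label{defQ}
Q=\{x\in W\mid x\text{ commutes with }y^{|W_0|}\text{ for all }y\in W\}.
\end{equation}

A tuple $c=(c_1,\ldots,c_k)$ of positive integers acts on $V$ as multiplication by $c_i$ on $V_i$. Conjugation by $c$ is the injective endomorphism $\mu_c(t,w)=(ct,w)$ of $W$.

\begin{lemma}\label{affine}
Let $\varphi$ be an endomorphism of $W$ that maps $Q$ injectively into $Q$, and let $L\in\mathrm{GL}(V)$ extend $\varphi_{|Q}$. Then $L$ normalizes $W_0$, and $\varphi$ is conjugation by an affine map $y\mapsto Ly+\lambda$ with $\lambda\in P$.
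\end{lemma}

\begin{proof}
For $w\in W_0$, let $w'$ be the linear part of $\varphi(w)$. Applying $\varphi$ to the conjugates by $w$ of the elements of $Q$ gives $w'=LwL^{-1}$. So $w\mapsto w'$ is a permutation of $W_0$. The finite group $\varphi(W_0)$ fixes a point $\lambda$, hence $\varphi(w)=(\lambda-w'\lambda,w')$ and $\lambda\in P$. Conjugation by $y\mapsto Ly+\lambda$ agrees with $\varphi$ on $Q$ and on $W_0$.
\end{proof}

\begin{lemma}\label{dilation}
Suppose in addition that $L$ induces a bijection of $Q/MQ$, where $M$ is a positive multiple of $6$. Then $\varphi=\tau\circ\mu_c\circ\gamma$, where $\gamma\in\mathrm{Aut}(W)$, each $c_i$ is prime to $M$, and $\tau$ is conjugation by a translation in $P$.
\end{lemma}

\begin{proof}
For $\alpha\in\Phi$, the element $Lr_\alpha L^{-1}$ of $W_0$ is a reflection $r_{\alpha'}$. Choosing the sign of $\alpha'$, we get $L\alpha^\vee=c_\alpha\alpha'^\vee$ with $c_\alpha>0$. The map $\alpha\mapsto\alpha'$ is injective, so it permutes $\Phi$. Coroots are primitive and $L$ is invertible modulo each prime dividing $M$, so $c_\alpha$ is an integer prime to $M$. Evaluating $Lr_\alpha=r_{\alpha'}L$ at a coroot $\beta^\vee$ gives
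\[c_\alpha\langle\alpha,\beta^\vee\rangle=c_\beta\langle\alpha',\beta'^\vee\rangle.\]
If $\alpha'$ and $\beta'$ are not orthogonal, both brackets lie in $\{\pm1,\pm2,\pm3\}$. Since $c_\alpha$ and $c_\beta$ are prime to $6$, they are then equal. Thus $c_\alpha$ depends only on the component $\Phi_i$ that contains $\alpha'$; call it $c_i$. The linear map $c^{-1}L$ permutes the coroots and normalizes $W_0$, so conjugation by it is an automorphism $\gamma$ of $W$. Let $\tau$ be conjugation by the translation $\lambda$ of Lemma \ref{affine}.
\end{proof}

\subsection{Groups without a component of type $\tilde{E}_8$}

\begin{te}\label{affinethm}
An affine Coxeter group with no component of type $\tilde{E}_8$ is $\AEq$-homogeneous.
\end{te}

\begin{proof}
Let $u,v$ have the same $\AEq$-type. For each $i$ such that the projection of $\langle v\rangle$ to $W_i$ is infinite, choose a non-zero $t_i\in Q_i$ in this projection. Let $M$ be a positive common multiple of $6$ and of the finitely many integers $d\geq1$ such that some $t_i$ lies in $dQ_i$. Fix a basis $e_1,\ldots,e_r$ of $Q$ and representatives in $Q$ of the non-zero elements of $Q/MQ$. The following conditions are universal and hold for the identity:
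\begin{enumerate}[(a)]
\item each $\varphi(e_j)$ commutes with all $|W_0|$-th powers;
\item if $y$ commutes with every $\varphi(e_j)$, then $y^M\neq\varphi(t)$ for each representative $t$.
\end{enumerate}
By Lemma \ref{transfer}, they hold for some $\varphi$ with $\varphi(u)=v$. By (a) and \eqref{defQ}, we have $\varphi(Q)\subset Q$. By (b), $\varphi$ induces an injection, hence a bijection, of $Q/MQ$. In particular $\varphi_{|Q}$ has non-zero determinant, and Lemma \ref{dilation} gives $\varphi=\tau\circ\mu_c\circ\gamma$.

\smallskip\noindent
Replace $u$ by $\gamma(u)$ and $v$ by $\tau^{-1}(v)$. This does not affect the $t_i$, because $\tau$ preserves each $W_i$ and fixes $Q$ pointwise. Now $v=\mu_c(u)$. Let $U_i$ be the projection of $\langle u\rangle$ to $W_i$. It suffices to find, for each $i$, an automorphism of $W_i$ that agrees with $\mu_c$ on $U_i$.

\smallskip\noindent
\textbf{Case 1.} \emph{$U_i$ is infinite.} Then $t_i\in\mu_c(W_i)\cap Q_i=c_iQ_i$, so $c_i$ divides $M$. As $c_i$ is prime to $M$, we get $c_i=1$, and the identity will do.

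\smallskip\noindent
\textbf{Case 2.} \emph{$U_i$ is finite.} Then $U_i$ fixes a point of a closed alcove in $V_i$. It fixes pointwise the smallest face containing that point, so it fixes a vertex $x$ of the alcove. The vertices of the fundamental alcove are $0$ and the points $\omega_j/n_j$, where the $\omega_j\in P_i$ are the fundamental coweights and the $n_j$ are the coefficients of the highest root. Outside type $E_8$ these coefficients are at most $4$ (see the tables in \cite{Bou02}). Thus $nx\in P_i$ for some $n\in\{1,2,3,4\}$.

Since $c_i$ is prime to $6$, there is $\varepsilon=\pm1$ with $c_i\equiv\varepsilon\pmod n$. Then $\lambda=(c_i-\varepsilon)x$ lies in $P_i$, so the map $y\mapsto\varepsilon y+\lambda$ normalizes $W_i$. This map and $y\mapsto c_iy$ both have scalar linear part and both send $x$ to $c_ix$. Conjugation by either of them therefore sends $g\in U_i$ to the affine map that fixes $c_ix$ and has the same linear part as $g$.
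\end{proof}

\subsection{A non-homogeneous affine Coxeter group}

We use Oger's theorem that a finitely generated abelian-by-finite group is an elementary subgroup of its profinite completion \cite{Oger88}.

\begin{proof}[Proof of Theorem \ref{E8}]
Suppose that $\Phi_1$ has type $E_8$, so that $P_1=Q_1$. In the numbering of \cite{Bou02}, the highest root is
\[\theta=2\alpha_1+3\alpha_2+4\alpha_3+6\alpha_4+5\alpha_5+4\alpha_6+3\alpha_7+2\alpha_8.\]
Let $x=\omega_5/5$, and let $B$ be the basis of $V_1$ formed by $\theta$ and the $\alpha_j$ with $j\neq5$. Since $\langle\theta,x\rangle=1$ and $\langle\alpha_j,x\rangle=0$ for $j\neq5$, we can define two tuples in $W$, indexed by $\beta\in B$, by
\[u_\beta=(x-r_\beta x,\ r_\beta),\qquad v_\beta=(2(x-r_\beta x),\ r_\beta).\]
These are the reflections in the hyperplanes orthogonal to $\beta$ through $x$ and through $2x$, respectively.

\smallskip\noindent
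\emph{The tuples have the same type.} Let $c$ be the unit of $\widehat{\Z}=\prod_p\Z_p$ whose $5$-adic coordinate is $2$ and whose other coordinates are $1$. Write $c=2+5d$ with $d\in\widehat{\Z}$. The map $(t,w)\mapsto(ct,w)$ is an automorphism of $\widehat{W}=\widehat{Q}\rtimes W_0$, and it sends $u_\beta$ to
\[\bigl(2(x-r_\beta x)+d\omega_5-r_\beta(d\omega_5),\ r_\beta\bigr).\]
This is the conjugate of $v_\beta$ by the translation $d\omega_5\in\widehat{Q}$. So $u$ and $v$ are automorphic in $\widehat{W}$, and by Oger's theorem they have the same type in $W$.

\smallskip\noindent
\emph{The tuples are not automorphic.} Suppose that an automorphism of $W$ sends $u$ to $v$. It preserves $Q$ by \eqref{defQ}. By Lemma \ref{affine}, it is conjugation by a map $f(y)=Ly+\lambda$ with $LQ=Q$ and $\lambda\in P$. For $\beta\in B$, the map $L$ commutes with $r_\beta$, so it sends the primitive vector $\beta^\vee$ to $\pm\beta^\vee$. Hence $L$ preserves $V_1$ and $Q_1$, and $L^2$ is the identity on $V_1$. The point $f(x)$ is fixed by every $v_\beta$, so its component in $V_1$ is $2x$. As $P_1=Q_1$, this gives $Lx\equiv2x\pmod{Q_1}$. Therefore $x=L^2x\equiv4x\pmod{Q_1}$. This is absurd, since $\langle\alpha_5,3x\rangle=3/5$.
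\end{proof}

\begin{rk}\label{error}
The tuple $u$ generates the parabolic subgroup of type $A_4\times A_4$. This subgroup is considered in Case 2 of the proof of \cite[Proposition 3.22]{AP25}, where the diagram of $\tilde{E}_8$ is the path $s_1,\ldots,s_8$ with $s_9$ attached to $s_3$. The argument there relies on a computer check that no element of $\langle s_1,\ldots,s_7,s_9\rangle$ exchanges $(s_2,s_3,s_9)$ and $(s_5,s_6,s_7)$ by conjugation. But such an element exists. Let $a$ and $b$ be the longest elements of $\langle s_1,s_2,s_3,s_9\rangle$ and $\langle s_1,\ldots,s_7\rangle$, which have types $A_4$ and $A_7$. Conjugating by $a$, then $b$, then $a$ gives
\[(s_2,s_3,s_9)\mapsto(s_3,s_2,s_1)\mapsto(s_5,s_6,s_7)\mapsto(s_5,s_6,s_7),\]
and $aba$ is an involution. The tuples $u,v$ show that the profinite statement \cite[Corollary 1.9]{AP25} must also exclude $\tilde{E}_8$.
\end{rk}

\section{Homogeneity in even Coxeter groups}

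\subsection{Preliminaries on reflection subgroups}

Let $(W,S)$ be a Coxeter system with set of reflections $T$, and put $\Inv(w)=\{t\in T\mid\ell(tw)<\ell(w)\}$. If $w=s_1\cdots s_k$ is a reduced expression, then $\Inv(w)$ consists of the $k$ distinct reflections $s_1\cdots s_{j-1}s_js_{j-1}\cdots s_1$. Deodhar \cite{Deo89} and Dyer showed that subgroups generated by reflections are Coxeter groups. We need Dyer's form of this result.

\begin{fact}[{\cite[Theorem 3.3 and Corollary 3.11]{Dye90}}]\label{dyer}
Let $W'$ be generated by a finite set $R\subset T$, and let $S'=\{t\in T\mid\Inv(t)\cap W'=\{t\}\}$. Then $(W',S')$ is a Coxeter system with $|S'|\leq|R|$. Its set of reflections is $T\cap W'$, and its length function is $\ell'(w)=|\Inv(w)\cap W'|$.
\end{fact}

We call $S'$ the \emph{canonical generating set} of $W'$. It contains $S\cap W'$. For $w\in W'$, we have
\begin{equation}\label{length}
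\ell'(w)\leq\ell(w),\quad\text{and equality implies }w\in\langle S\cap W'\rangle.
\end{equation}
Indeed, equality means that $s_1,\ s_1s_2s_1,\ldots$ all lie in $W'$, and then so do $s_1,\ldots,s_k$.

\begin{lemma}\label{order}
Let $(W,S)$ be even, and let $a,b$ be conjugates of distinct generators $s,t\in S$. If $ab$ has finite order $m$, then $m\leq m_{st}<\infty$.
\end{lemma}

\begin{proof}
By Fact \ref{basic}(3), the group $\langle a,b\rangle$ is conjugate into a finite $W_J$ with $|J|=2$. Distinct elements of $S$ are not conjugate, so $J=\{s,t\}$.
\end{proof}

\subsection{Even Coxeter groups are homogeneous}

\begin{prop}\label{copy}
Let $(W,S)$ be even and let $\varphi$ be a class-permuting endomorphism of $W$. Then $\varphi$ is injective, and $W'=\varphi(W)$ is generated by finitely many reflections. If $S'$ is its canonical generating set, there is an isomorphism $\iota:W\to W'$ such that $\iota(S)=S'$ and $\iota(s)$ is conjugate to $s$ for each $s\in S$.
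\end{prop}

\begin{proof}
The group $W$ is generated by finitely many maximal finite subgroups. Their images are maximal finite subgroups by Lemma \ref{permuting}, so they are generated by reflections by Fact \ref{basic}(3). Thus $W'$ is generated by finitely many reflections.

By Lemma \ref{permuting}, $W'$ contains a conjugate of each $s\in S$, so the inclusion induces a surjection $W'^{\ab}\to W^{\ab}$. As $W'$ is a quotient of $W$, this surjection is an isomorphism. By Fact \ref{basic}(4), each of the $|S|$ conjugacy classes of reflections of $W$ therefore meets $W'$ in exactly one conjugacy class of $W'$. In particular $|S'|\geq|S|$, with equality if and only if $(W',S')$ is even.

\smallskip\noindent
\textbf{Step 1.} \emph{The proposition holds if $(W',S')$ is even.} In this case each $s\in S$ is conjugate to a unique $s'\in S'$, and $s\mapsto s'$ is a bijection. Let $s\neq t$. If $m_{s't'}<\infty$, then Lemma \ref{order} in $W$ gives $m_{s't'}\leq m_{st}<\infty$. If $m_{st}<\infty$, then $W'$ contains a conjugate of $\langle s,t\rangle$, and Lemma \ref{order} in $W'$ gives $m_{st}\leq m_{s't'}<\infty$. Hence $m_{s't'}=m_{st}$ in all cases, and $s\mapsto s'$ extends to an isomorphism $\iota$. The endomorphism $\iota^{-1}\circ\varphi$ of $W$ is onto, so $\varphi$ is injective by the Hopf property.

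\smallskip\noindent
\textbf{Step 2.} \emph{$\varphi$ is injective.} The power $\varphi^q$ of Lemma \ref{permuting} is class-permuting and sends $S$ to a set of reflections. By Fact \ref{dyer}, the canonical generating set of $\varphi^q(W)$ has at most $|S|$ elements, so it defines an even system. By Step 1, $\varphi^q$ is injective.

\smallskip\noindent
\textbf{Step 3.} \emph{$(W',S')$ is even.} Let $a\neq b$ in $S'$ with $m_{ab}<\infty$. By Step 2, $\langle a,b\rangle$ is the image of a finite subgroup. So by Lemma \ref{permuting} it lies in a maximal finite subgroup $F$ of $W$ with $F\subset W'$. The group $F$ is conjugate to some $W_J$. Applying Fact \ref{basic}(3) inside $(W_J,J)$, we get $\langle a,b\rangle\subset D\subset F$, where $D$ is conjugate to $\langle s,t\rangle$ for some $s\neq t$ in $S$.

Now apply Fact \ref{dyer} to $D$ as a subgroup of $(W',S')$. Its canonical generating set has at most two elements and contains $a$ and $b$. Thus $D=\langle a,b\rangle$, and $m_{ab}=m_{st}$ is even.
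\end{proof}

\begin{te}\label{even}
Even Coxeter groups are $\AEq$-homogeneous.
\end{te}

\begin{proof}
For a tuple $u=(u_1,\ldots,u_n)$, put $\|u\|=\sum\ell(u_j)$. Let $u,v$ have the same $\AEq$-type. We may assume that each of them minimizes $\|\cdot\|$ in its $\mathrm{Aut}(W)$-orbit and, by symmetry, that $\|v\|\leq\|u\|$. Lemma \ref{transfer} gives a class-permuting $\varphi$ with $\varphi(u)=v$. With the notation of Proposition \ref{copy}, the map $\sigma=\iota^{-1}\circ\varphi$ is an automorphism of $W$, and $\sigma(u)=\iota^{-1}(v)$. Since $\iota(S)=S'$, we obtain
\[\|u\|\leq\|\sigma(u)\|=\sum_j\ell'(v_j)\leq\|v\|\leq\|u\|.\]
So $\ell'(v_j)=\ell(v_j)$ for every $j$, and $v_j\in\langle S\cap W'\rangle$ by \eqref{length}. Each $s\in S\cap W'$ lies in $S'$, so $\iota^{-1}(s)$ is an element of $S$ conjugate to $s$, and hence equal to $s$. Therefore $\sigma(u)=\iota^{-1}(v)=v$.
\end{proof}

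\section{Homogeneity in one-ended hyperbolic Coxeter groups}

\subsection{Preliminaries}

Let $(W,S)$ be a Coxeter system with $W$ hyperbolic and one-ended. The group $W$ acts properly and cocompactly by isometries on its Davis complex $\Sigma$, which is CAT(0) by Moussong's theorem \cite[Chapters 7 and 12]{Dav08}. Thus each finite subgroup has a non-empty convex fixed set. Fix a compact $K\subset\Sigma$ with $WK=\Sigma$, and $\delta>0$ such that the geodesic triangles of $\Sigma$ are $\delta$-slim.

Let $\mathcal{M}$ be the set of maximal spherical subsets of $S$. For $J\in\mathcal{M}$, the group $W_J$ is the stabilizer of a maximal cell of $\Sigma$, and it fixes only the centre of this cell. The interior of the cell is open, so by convexity the centre is the only fixed point of $W_J$ in $\Sigma$. Hence $W_J$ is a maximal finite subgroup and is its own normalizer. By Fact \ref{basic}(3), every maximal finite subgroup is conjugate to such a $W_J$, and so has finite centralizer.

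\begin{lemma}\label{segment}
There is a constant $\Lambda>0$ with the following property. Let $I\subset\Sigma$ be a geodesic segment of length at least $\Lambda$, and let $A\subset W$ be a set of involutions, each moving every point of $I$ by at most $4\delta$. Then $\langle A\rangle$ has infinite centralizer and is finite.
\end{lemma}

\begin{proof}
Let $E$ be the finite set of elements that move some point of $K$ by at most $4\delta$. Let $C\geq1$ bound the orders of those centralizers of subsets of $E$ that are finite. Choose $\Lambda$ so large that $I$ meets $gK$ for more than $C\cdot|E|!$ elements $g$. Each such $g$ defines an injection $a\mapsto g^{-1}ag$ of $A$ into $E$. More than $C$ of them define the same injection, so the centralizer of $A$ has more than $C$ elements. As $A$ is conjugate to a subset of $E$, this centralizer is infinite.

By Fact \ref{basic}(1), the centralizer of $A$ contains an element $z$ of infinite order. Since $W$ is hyperbolic, $\langle z\rangle$ has finite index $n$ in its own centralizer $Z$ \cite[III.$\Gamma$.3.10]{BH99}. As $\langle z\rangle$ is central in $Z$, the transfer $Z\to\langle z\rangle$ is the map $g\mapsto g^n$. Its kernel meets $\langle z\rangle$ trivially, so it is finite, and it contains $A$.
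\end{proof}

\subsection{A finiteness result}

Let $N$ be the largest order of a finite subgroup of $W$, and let $\mathcal{B}=\{w\in W\mid\ell(w)\leq N\}$. Call an endomorphism \emph{admissible} if it is class-permuting and injective on $\mathcal{B}$. An infinite $W_J$ contains more than $N$ elements of $\mathcal{B}$, so its image under an admissible endomorphism is infinite.

\begin{prop}\label{finite}
Up to post-composition with inner automorphisms, $W$ has only finitely many admissible endomorphisms.
\end{prop}

\begin{proof}
Let $\varphi$ be admissible. For $J\in\mathcal{M}$, let $x_J$ be a point fixed by $\varphi(W_J)$. We claim that these points are at distance at most $R=|\mathcal{M}|(\Lambda+6\delta)$ from one another. This suffices: after a conjugation one of them lies in $K$, and then each $\varphi(s)$ belongs to the finite set of elements that move some point of $K$ by at most $2R$.

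\smallskip\noindent
Suppose instead that $o=x_{J_-}$ and $p=x_{J_+}$ are at distance $D>R$. For $J\in\mathcal{M}$, put
\[h(J)=\tfrac12\bigl(D+d(o,x_J)-d(p,x_J)\bigr)\in[0,D].\]
Since $h(J_-)=0$ and $h(J_+)=D$, some interval $(h_-,h_+)\subset[0,D]$ of length at least $\Lambda+6\delta$ contains no value of $h$. Define
\[S_-=\bigcup_{h(J)\leq h_-}J,\qquad S_+=\bigcup_{h(J)\geq h_+}J,\qquad S_0=S_-\cap S_+.\]
Every spherical subset of $S$ lies in $S_-$ or in $S_+$. The Coxeter presentation therefore gives
\begin{equation}\label{amalgam}
W=W_{S_-}\ast_{W_{S_0}}W_{S_+}.
\end{equation}

\smallskip\noindent
Let $I$ be the subsegment of $[o,p]$ consisting of the points $y$ with $h_-+3\delta\leq d(o,y)\leq h_+-3\delta$. Take $y\in I$ and $s\in S_0$, say $s\in J\cap J'$ with $h(J)\leq h_-$ and $h(J')\geq h_+$. The point $y$ is within $2\delta$ of one of the segments $[o,x_J]$, $[x_J,x_{J'}]$, $[x_{J'},p]$. In the first case,
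\[d(o,x_J)\geq d(o,y)+d(y,x_J)-4\delta\quad\text{and}\quad d(p,x_J)\leq D-d(o,y)+d(y,x_J),\]
so $h(J)\geq d(o,y)-2\delta>h_-$, which is false. Symmetrically, the third case gives $h(J')\leq d(o,y)+2\delta<h_+$, which is also false. So $y$ is within $2\delta$ of $[x_J,x_{J'}]$. This segment is fixed pointwise by $\varphi(s)$, hence $\varphi(s)$ moves $y$ by at most $4\delta$.

\smallskip\noindent
By Lemma \ref{segment}, the group $\varphi(W_{S_0})$ is finite and has infinite centralizer. As $\varphi$ is admissible, $W_{S_0}$ is finite. The groups $\varphi(W_{J_-})$ and $\varphi(W_{J_+})$ are maximal finite subgroups by Lemma \ref{permuting}, so they have finite centralizers. Hence $S_0$ contains neither $J_-$ nor $J_+$, and it is a proper subset of both $S_-$ and $S_+$. Thus \eqref{amalgam} is a non-trivial splitting over a finite group, a contradiction.
\end{proof}

\subsection{One-ended hyperbolic Coxeter groups are homogeneous}

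\begin{te}\label{oneended}
One-ended hyperbolic Coxeter groups are $\AEq$-homogeneous.
\end{te}

\begin{proof}
Let $f_1=\mathrm{id},f_2,\ldots,f_n$ represent the classes of admissible endomorphisms given by Proposition \ref{finite}, and view $S$ as a tuple. Let $u,v$ have the same $\AEq$-type. By Lemma \ref{transfer}, there is an endomorphism $\varphi$ with $\varphi(u)=v$ such that:
\begin{enumerate}[(a)]
\item $\varphi$ is class-permuting and injective on each $f_i(\mathcal{B})$;
\item the tuples $\varphi(f_1(S)),\ldots,\varphi(f_n(S))$ are pairwise non-conjugate.
\end{enumerate}
The $n$ endomorphisms $\varphi\circ f_i$ are admissible by (a), and they lie in distinct classes by (b). So one of them lies in the class of the identity. Hence $\varphi$ is onto, and it is an automorphism because $W$ is Hopfian.
\end{proof}

Theorems \ref{affinethm}, \ref{even} and \ref{oneended} together prove Theorem \ref{main}.

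\end{document}
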